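# The Price of Equity in Regret-Minimizing Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who knows only bounds on the bidders' values and must meet equity requirements at every bid profile. The seller's regret is the revenue attainable with full information minus the revenue collected. We allow any number of items and bidders, arbitrary valuations over bundles, and any $d$ linear equity constraints that permit selling nothing. Our main result is that a VCG auction with one random reserve parameter has regret at most $(d+1)^{-1/d}\,\overline W$, where $\overline W$ is the largest possible surplus. This constant is optimal for every $d$ when values may be negative, as in procurement. For $d=1$ it equals $1/2$ and is optimal even for non-negative values. If values are non-negative and no bidder can account for more than $\delta$ of the surplus, a regularized auction has regret at most $\overline W/e+5\sqrt{d\delta\overline W}$. The guarantee $\overline W/e$ of unconstrained auctions therefore survives any $o(\overline W/\delta)$ constraints, to first order. Finally, we consider the single-item model of Wang, Koçyiğit and Rujeerapaiboon with identical supports. We find an exactly optimal mechanism when there is one minority bidder and the equity level is at least one. For all equity levels and group sizes, we determine the minimax regret within a factor of $1.09$.

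## 1. Introduction

Public agencies and firms often attach equity requirements to their auctions. A procurement program may set separate targets for small, women-owned and veteran-owned suppliers. These categories overlap, the targets refer to totals over many different contracts, and the agency rarely has a reliable model of the bidders' values.

Without equity requirements, there is a simple way to sell under such ignorance. A suitable random reserve price limits the seller's regret to a fraction $1/e$ of the largest possible surplus, and no mechanism does better. This holds for one buyer (Bergemann and Schlag 2008) and for many bidders with additive values (Koçyiğit et al. 2024, Zhang 2022b). A reserve price relies on the seller's freedom to exclude a low bidder. An equity requirement restricts that freedom, since excluding one bidder may force the seller to exclude others.

Wang, Koçyiğit and Rujeerapaiboon (2025), henceforth WKR, initiated the study of minimax regret under equity constraints. They treat one item, two groups and one constraint. Their mechanism is approximately optimal, with a numerically computed factor of $1.31$ for identical supports. We ask how much regret equity requirements can cause in general, and which mechanism limits the loss.

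Our contributions are the following.

- **The worst case over all markets.** With $d$ equity constraints, the minimax regret is at most a fraction
$$r_d=(d+1)^{-1/d}$$
of the largest possible surplus (Theorem 2). The bound does not depend on the numbers of bidders and items, on complementarities, or on the coefficients of the constraints. Under proportional representation of $d+1$ groups, with values unbounded below, our mechanism is exactly optimal for all shares, group sizes and upper bounds (Theorem 1).
- **Large markets.** With non-negative values, the fraction returns to $1/e$ when $d$ is small relative to the size of the market (Theorem 3). No condition on the constraint matrix is needed, and the growth condition on $d$ cannot be relaxed (Proposition 2).
- **The model of WKR.** For identical supports, one minority bidder and equity level $\gamma\ge1$, we solve their problem exactly (Theorem 4). The optimal mechanism gives the minority bidder a bid preference, and its regret strictly exceeds the lower bound of WKR. For identical supports and arbitrary $\gamma$ and group sizes, we obtain the factor $2e/5<1.09$ (Proposition 4).

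Three questions remain open. We do not know the optimal constant for $d\ge2$ when values are restricted to be non-negative. We do not know whether the square root in Theorem 3 is necessary. Outside the range of Theorem 4, we do not determine the exact value of the WKR problem.

**Related Literature.** Auctions with group constraints and known distributions are studied by Pai and Vohra (2012), Celis et al. (2019) and Fallah et al. (2024). Athey et al. (2013) compare set-asides and bid subsidies empirically. Anunrojwong (2026) solves the minimax regret problem for identical units and i.i.d. values, without equity constraints.

Two papers by Zhang are technically closest to ours. Both concern a single yes-or-no decision and a designer who knows the mean values. Zhang (2021) shows that a uniformly distributed spread is optimal in symmetric bilateral trade. Zhang (2022a) solves the public good problem for two agents, and for a special case with more agents, in which the provision rule is a polynomial in the sum of the values. Our mechanism specializes to rules of these two forms, and our hardest instances are markets of this kind. We also use his two-agent worst-case distribution in Proposition 2 and adapt it in Theorem 4. Theorem 2 adds that no market with $d$ constraints is harder than one joint decision among $d+1$ agents.

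The obstacle in our proofs is the VCG deficit familiar from two-sided markets (Myerson and Satterthwaite 1983, McAfee 1992). We bound it using the classical decomposition of a cone into elementary vectors (Rockafellar 1969) and, in large markets, the reweighting theorem of Cohen et al. (2015).

**Organization.** Section 2 sets up the model. Section 3 treats general markets, and Section 4 treats the model of WKR. All proofs are in Appendix A.

**Notation.** We write $t^+=\max\{t,0\}$ and use natural logarithms. Inequalities between vectors are componentwise. For a non-negative vector $q$ and an index set $G$, we write $q(G)=\sum_{j\in G}q_j$, and $|q|$ is the sum of all entries.

## 2. Problem Formulation

There is a finite set $\mathcal I$ of bidders. Bidder $i$ has a finite set $\mathcal J_i$ of possible *awards*, such as items or bundles, and $\mathcal J$ is the disjoint union of these sets. An allocation is a vector $q\in\mathbb R_+^{\mathcal J}$, and $q_i$ is its restriction to $\mathcal J_i$. Bidder $i$ privately knows her value vector $v_i$ and has utility $v_i\cdot q_i-m_i$ if she pays $m_i$. The seller knows only that the value profile lies in
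$$\mathcal V=\{v\in\mathbb R^{\mathcal J}:\underline v\le v\le\overline v\},\qquad -\infty\le\underline v_j\le0\le\overline v_j<\infty .$$
Negative values arise when values are measured net of a cost. In procurement, $v_j$ is the agency's known benefit minus the supplier's private cost.

Allocations must lie in the set $\mathcal Q$ defined by
$$q\in\mathcal P,\tag{AF}$$
$$Aq\in\mathcal Z.\tag{Eq}$$
The set $\mathcal P\subseteq\mathbb R_+^{\mathcal J}$ describes supply. It is non-empty, compact, convex and downward closed, meaning that $0\le q'\le q\in\mathcal P$ implies $q'\in\mathcal P$. The matrix $A$ has $d\ge1$ rows, and $\mathcal Z\subseteq\mathbb R^d$ is a closed convex set containing $0$. We call $d$ the *number of equity constraints*. Any system of linear inequalities of rank $d$ that is satisfied by $q=0$ can be written in this way.

**Remark 1 (Scope).** The model of WKR has one award per bidder, $\mathcal P=\{q\ge0:|q|\le1\}$, $\underline v=0$ and $d=1$. In a combinatorial auction, $\mathcal J_i$ is the set of non-empty bundles, and $\mathcal P$ consists of the marginals of lotteries over assignments. Rows of $A$ can express minimum shares for overlapping groups, caps, or targets weighted by contract size. As in WKR, (Eq) holds at every bid profile and refers to shares or, for indivisible goods, to probabilities. □

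A mechanism consists of Borel maps $q:\mathcal V\to\mathcal Q$ and $m:\mathcal V\to\mathbb R^{\mathcal I}$. For every $v\in\mathcal V$, every bidder $i$ and every report $v_i'$, we require
$$v_i\cdot q_i(v)-m_i(v)\ge v_i\cdot q_i(v_i',v_{-i})-m_i(v_i',v_{-i}),\tag{IC}$$
$$v_i\cdot q_i(v)-m_i(v)\ge0.\tag{IR}$$
Let $\mathcal M$ be the set of these mechanisms. A seller who knew $v$ would earn $W(v)=\max_{q\in\mathcal Q}v\cdot q$. We put $\overline W=W(\overline v)$, assume $\overline W>0$, and study
$$\operatorname{REG}^\star=\inf_{(q,m)\in\mathcal M}\ \sup_{v\in\mathcal V}\Big(W(v)-\sum_i m_i(v)\Big).$$

### Preliminaries

We use the following standard facts.

**Lemma 1 (Myerson 1981).** *Fix a mechanism in $\mathcal M$ and the values of all bidders other than $i$. Let $v_i=tc$ for a fixed vector $c\ge0$ and $t\in[t_0,t_1]$, and put $\chi(t)=c\cdot q_i$.*

1. *The function $\chi$ is non-decreasing, and bidder $i$'s utility at $t$ is at least $\int_{t_0}^t\chi$.*
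2. *Suppose $t_1=1$. Let $\mu$ be a finite measure with density $f$ on $[t_0,1)$ and an atom at $1$, and let $H(t)=\mu([t,1])$. Then*
$$\int m_i\,d\mu\le\mu(\{1\})\chi(1)+\int_{t_0}^1\big(tf(t)-H(t)\big)\chi(t)\,dt,$$
*with equality if her utility at $t_0$ is zero.*

*Conversely, suppose each bidder has one award and a value in $[0,1]$. If each $q_i$ is non-decreasing in $v_i$, then the payments $m_i=v_iq_i-\int_0^{v_i}q_i(t,v_{-i})\,dt$ satisfy (IC) and (IR).*

## 3. Worst-Case Regret in General Markets

### 3.1. Lower Bound on the Minimax Regret

Consider one item, so that $\mathcal P=\{q\ge0:|q|\le1\}$, and a partition of the bidders into non-empty groups $g=0,\dots,d$. Fix shares $s_g>0$ that sum to one. *Proportional representation* requires group $g$ to receive the fraction $s_g$ of whatever is sold. This amounts to $d$ equations.

**Theorem 1 (Lower Bound).** *Under proportional representation with values unbounded below,*
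$$\operatorname{REG}^\star\ge r_d\overline W.$$
*If each group has one bidder, this holds as soon as $s_g(\overline v_g-\underline v_g)\ge(1-r_d)\overline W$ for all $g$.*

The second condition holds for two bidders with equal shares and values in $[0,1]$. Thus negative values are not needed when $d=1$.

**Remark 2 (One-sided Quotas).** The same bound holds for $d$ minimum-share requirements. Take one bidder per group, with values unbounded below. Require only that groups $1,\dots,d$ receive at least their shares, and let these groups have upper bound zero. □

### 3.2. The Mechanism and Its Regret

For $\rho\in[0,1]$, give award $j$ the reserve price $\rho\overline v_j$. For a bid profile $v$, define
$$\Psi(\rho)=\max_{q\in\mathcal Q}\,(v-\rho\overline v)\cdot q,\qquad \Psi_{-i}(\rho)=\max_{q\in\mathcal Q,\ q_i=0}(v-\rho\overline v)\cdot q .$$
The mechanism has three steps.

1. Draw $\rho$ with density $(d+1)\rho^{d-1}$ on $[r_d,1]$.
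2. Choose the allocation $q^\rho$ of least Euclidean norm that attains $\Psi(\rho)$.
3. Charge bidder $i$ the amount $v_i\cdot q_i^\rho-\big(\Psi(\rho)-\Psi_{-i}(\rho)\big)$.

The density integrates to one because $r_d^{\,d}=1/(d+1)$. Let $(\hat q,\hat m)$ be the expected allocation and payments.

For each $\rho$, this is a Vickrey–Clarke–Groves (VCG) mechanism in which the seller has cost $\rho\overline v\cdot q$. It satisfies (IC), (AF) and (Eq), and it satisfies (IR) because $\Psi\ge\Psi_{-i}$. These properties hold even if $\rho$ is announced in advance, and averaging gives $(\hat q,\hat m)\in\mathcal M$.

The bidders' total utility can exceed the net surplus $\Psi$, because a bidder who fills a quota makes sales to others possible. The next result limits this effect by the number of constraints alone.

**Proposition 1.** *For every $v$ and $\rho$,* $\ \sum_i\big(\Psi(\rho)-\Psi_{-i}(\rho)\big)\le(d+1)\Psi(\rho)$.

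The distribution of $\rho$ is chosen so that the resulting bound on revenue integrates exactly.

**Theorem 2 (Upper Bound).** *In every market with $d$ equity constraints,*
$$W(v)-\sum_i\hat m_i(v)\le r_d\overline W\qquad\text{for all }v\in\mathcal V .$$

**Corollary 1 (Price of Equity).** *The largest value of $\operatorname{REG}^\star/\overline W$ over all markets with $d$ equity constraints is exactly $(d+1)^{-1/d}$. The mechanism $(\hat q,\hat m)$ is optimal in every market covered by Theorem 1.*

The first values are $r_1=1/2$, $r_2\approx0.577$ and $r_3\approx0.630$, and the formula tends to $1/e$ as $d\to0$. With one constraint, the seller simply draws $\rho$ uniformly from $[1/2,1]$.

In the model of WKR, this guarantees regret at most $\overline W/2$ for all supports and equity levels. By comparison, when the minority and majority upper bounds are $1$ and $\gamma$, the bound in their Theorem 2 is at least $(\log2-o(1))\overline W$ as $\gamma\to\infty$.

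### 3.3. Large Markets and Asymptotic Optimality

In the markets of Theorem 1, a few bidders account for the whole surplus. We now consider the opposite situation. The largest stake of a single bidder is
$$\delta=\max_i\max_{q\in\mathcal Q}\overline v_i\cdot q_i .$$

Small stakes do not by themselves improve Proposition 1. If two equally large groups must be served equally, removing any winner can displace a second one, however large the market is. We therefore let the seller hold some capacity in reserve and release it at a quadratic cost. A departing bidder can then be replaced by small adjustments to many others. The mechanism is again of VCG type and is defined in the proof.

**Theorem 3 (Large Markets).** *Suppose $\underline v=0$ and $\overline v_j>0$ for all $j$. In every market with $d$ equity constraints, some mechanism in $\mathcal M$ has regret at most*
$$\frac{\overline W}{e}+5\sqrt{d\,\delta\,\overline W}\qquad\text{for all }v\in\mathcal V .$$

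Neither the constant $1/e$ nor the condition $d\delta=o(\overline W)$ can be improved.

**Proposition 2.**

1. *If $\mathcal P\subseteq[0,1]^{\mathcal J}$ and $q^\circ\in\mathcal Q$, then $\operatorname{REG}^\star\ge\frac1e\sum_{j:\,q^\circ_j=1}\overline v_j$.*
2. *For all integers $n\ge2d$, there is a market with non-negative values, $d$ constraints, $\overline W=n$ and $\delta=1$ in which $\operatorname{REG}^\star\ge n/e+(1-2/e)d$.*

If $\mathcal P\subseteq[0,1]^{\mathcal J}$ and $\overline W$ is attained by an integral allocation, part 1 gives $\operatorname{REG}^\star\ge\overline W/e$. In that case $(\hat q,\hat m)$ is within a factor $er_d<e$ of optimal in the given market. For identical units we need no integrality assumption.

**Corollary 2 (Asymptotic Optimality).** *Suppose identical units are sold to unit-demand bidders, with values as in Theorem 3. Under any $d$ equity constraints,*
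$$\frac{\overline W-(d+1)\delta}{e}\le\operatorname{REG}^\star\le\frac{\overline W}{e}+5\sqrt{d\delta\overline W}.$$

## 4. One Item and Two Groups

We now turn to the model of WKR with all values in $[0,1]$. The minority group must receive at least $\gamma>0$ times as much as the majority group. Put $a=\gamma/(1+\gamma)$ and $b=1/(1+\gamma)$. Let $x$ and $y$ be the highest minority and majority values, so that $W=ax+b\max\{x,y\}$. Define
$$\ell(x,y)=ax+by,\qquad\Lambda(x,y)=1+a\log x+b\log y .$$

Given $y_0\in(1/e,1)$, let $x_0<1/e$ solve $\Lambda(x_0,y_0)=0$. Put $R=\ell(x_0,y_0)$ and $M(y)=\max\{R,by\}$, and consider the initial value problem
$$Y'=F(x,Y),\quad Y(x_0)=y_0,\qquad F(x,y)=\frac{y^2\Lambda}{\ell\,(y\ell/M-x)}.\tag{1}$$
We call $y_0$ *critical* if the solution satisfies $x<Y(x)<1$ on $[x_0,1)$ and $Y(1)=1$.

**Proposition 3.** *If $\gamma\ge1$, a critical $y_0$ exists.*

Fix a critical $y_0$. On $[x_0,1]$, put $p_0(x)=x\Lambda(x,Y(x))/\ell(x,Y(x))$. Extend $Y$ and $p_0$ by
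$$Y(x)=(R-ax)/b,\qquad p_0(x)=0\qquad(0\le x<x_0),\tag{2}$$
and define
$$\mathcal S=\{(x,y)\in[0,1]^2:y>Y(x)\},\qquad p(x,y)=p_0(x)+\int_{Y(x)}^y\frac{b}{M(s)}\,ds.\tag{3}$$
The highest minority bidder and the highest majority bidder receive
$$(q_1^\star,q_2^\star)=\begin{cases}(ap,\ bp)&\text{on }\mathcal S,\\ \big(\Lambda(x,\max\{x,y\})^+,\ 0\big)&\text{off }\mathcal S,\end{cases}$$
with the convention $\log0=-\infty$. Payments are as in Lemma 1.

**Theorem 4 (Exact Solution).** *Suppose $\gamma\ge1$ and there is one minority bidder. For any number of majority bidders, this mechanism is optimal, and $\operatorname{REG}^\star=R>1/e$.*

**Remark 3 (Bid Preference).** In the set-aside mechanism of WKR, the open share is offered to the highest bidder. In the optimal mechanism, the majority receives nothing when $x<y\le Y(x)$, although it has the highest bid. The preference $Y(x)-x$ vanishes only at the top of the support. □

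Replacing the curve $Y$ by the diagonal gives a guarantee for all parameters.

**Proposition 4.** *For every $\gamma>0$ and all group sizes, $1/e\le\operatorname{REG}^\star\le2/5$.*

## Appendix A. Proofs

### Proof of Theorem 1 and Remark 2

Write $r=r_d$ and $K=d+1$. In each group choose a *leader* with the largest upper bound, and index the leaders by $g$. Scale the values so that $\overline W=\sum_gs_g\overline v_g=1$.

Let $\mathcal D$ be the set of leader profiles $v\le\overline v$ for which $\sigma=\sum_gs_gv_g$ is at least $r$. On $\mathcal D$ we have $s_g(\overline v_g-v_g)\le1-r$, so these profiles are admissible and form a bounded set. Give all other bidders, if there are any, the value $-L$. Choose $L$ so large that $s_g(L+v_g)\ge1$ on $\mathcal D$.

Fix a mechanism. Let $T\le1$ be the total amount sold, and put $p_g=q_g/s_g\le T$ and $p=\min_gp_g$. The other members of group $g$ receive $s_g(T-p_g)$. Since $\sigma\le1$, the total value of the allocation is
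$$\sigma T-\sum_gs_g(L+v_g)(T-p_g)\le\sigma T-(T-p)\le\sigma p .$$
In the setting of Remark 2, the quotas give $q_0/s_0\le T\le p_g$ for $g\ge1$, and these groups have $v_g\le0$. There too, $p\le1$ and the total value is at most $\sigma p$.

Suppose that the regret never exceeds $r-\varepsilon$ for some $\varepsilon>0$. Let $u_g$ be the utility of leader $g$. Revenue is total value minus total utility, and $W\ge\sigma$. Hence
$$\sigma p\ge\sigma-r+\varepsilon+\sum_gu_g\qquad\text{on }\mathcal D.\tag{4}$$
The function $\varphi(\sigma)=((\sigma/r)^d-1)/d$ satisfies
$$\sigma\varphi(\sigma)=\sigma-r+K\int_r^\sigma\varphi,\qquad\varphi(1)=1 .$$
Let $\Delta=\sup_{\mathcal D}\sigma^{-K}(\varphi(\sigma)-p)^+$, which is finite. Lower $v_g$ until $\sigma$ falls to $r$, and apply part 1 of Lemma 1. Since $q_g\ge s_gp$, this gives
$$u_g\ge\int_r^\sigma\big(\varphi(t)-\Delta t^K\big)\,dt\ge\int_r^\sigma\varphi-\frac{\Delta\sigma^{K+1}}{K+1}.$$
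Substituting into (4), we obtain
$$p\ge\varphi(\sigma)+\frac\varepsilon\sigma-\frac{K}{K+1}\Delta\sigma^K .$$
Thus $\Delta\le\frac K{K+1}\Delta$, so $\Delta=0$. At $\sigma=1$ we now have $p\ge1+\varepsilon$, which contradicts $p\le1$. □

### Proof of Proposition 1

Put $w=v-\rho\overline v$, $q=q^\rho$ and $z=Aq$. The cone
$$\{(c,\beta)\in\mathbb R_+^{\mathcal J}\times\mathbb R_+:Ac=\beta z\}$$
is cut out of an orthant by $d$ equations. It is generated by its extreme rays, and each of them has at most $d+1$ non-zero coordinates. Write $(q,1)=\sum_k(c^k,\beta_k)$ with each term on an extreme ray.

Every partial sum of the $c^k$ belongs to $\mathcal Q$. Indeed, it lies between $0$ and $q$, and $A$ maps it to the segment from $0$ to $z$.

Omitting a single term and using the optimality of $q$ shows that $w\cdot c^k\ge0$ for all $k$. Omitting all terms that involve bidder $i$ shows that
$$\Psi-\Psi_{-i}\le\sum_{k:\ c_i^k\ne0}w\cdot c^k .$$
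Each term involves at most $d+1$ bidders, and $\sum_kw\cdot c^k=\Psi$. Summing over $i$ proves the claim. □

### Proof of Theorem 2

Fix $v$. The function $\Psi$ is convex and Lipschitz, and $-\overline v\cdot q^\rho$ is a subgradient at $\rho$. By Proposition 1, for almost every $\rho$ the revenue is at least
$$v\cdot q^\rho-(d+1)\Psi(\rho)=\rho\,\overline v\cdot q^\rho-d\,\Psi(\rho)=-\rho\Psi'(\rho)-d\,\Psi(\rho).$$
Multiplying by the density gives $-(d+1)(\rho^d\Psi)'$. Since $v\le\overline v$ and $0\in\mathcal Q$, we have $\Psi(1)=0$. Therefore
$$\sum_i\hat m_i(v)\ge(d+1)\,r_d^{\,d}\,\Psi(r_d)=\Psi(r_d).$$
If $q^*$ attains $W(v)$, then $\Psi(r_d)\ge W(v)-r_d\,\overline v\cdot q^*\ge W(v)-r_d\overline W$. □

### Proof of Theorem 3

Rescale the coordinates so that $\overline v_j=1$ for all $j$. Then $|q|\le\overline W$ and $|q_i|\le\delta$ on $\mathcal Q$. Put $\varepsilon=\frac12\sqrt{d\delta/\overline W}$. If $\varepsilon\ge1/2$, selling nothing meets the bound, so we assume $\varepsilon<1/2$. Let $A_j$ denote column $j$ of $A$.

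We use the following result (Cohen et al. 2015, Theorem 2), in which $\dagger$ denotes the pseudoinverse.

> Given finitely many vectors $z_j\in\mathbb R^d$ and numbers $\tau_j>0$, there are weights $\omega_j\in[0,1]$ such that the matrix $H=\sum_j\omega_jz_jz_j^\top$ satisfies $\omega_jz_j^\top H^\dagger z_j\le\tau_j$ for all $j$, and $\sum_{j:\,\omega_j\ne1}\tau_j\le d$.

It implies that, apart from a small exceptional set of awards, each bidder's contribution to $Aq$ can be reproduced by small adjustments.

**Lemma 2.** *Let $q\in\mathcal Q$, and let $L$ be a subset of its support. There is $G\subseteq L$ with $q(L\setminus G)\le d\delta/\varepsilon$ and the following property. With $G_i=G\cap\mathcal J_i$, there are vectors $\xi^i\in[-\varepsilon,\varepsilon]^L$ such that*
$$\sum_{j\in L}q_j\xi_j^iA_j=\sum_{j\in G_i}q_jA_j\quad\text{for all }i,\qquad\sum_i\sum_{j\in L}q_j(\xi_j^i)^2\le d\delta .$$

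*Proof.* Apply the quoted result to $z_j=\sqrt{q_j}A_j$ and $\tau_j=\varepsilon q_j/\delta$ for $j\in L$. Let $G=\{j:\omega_j=1\}$, so that $q(L\setminus G)\le d\delta/\varepsilon$. In the seminorm $\|z\|^2=z^\top H^\dagger z$, we have $\omega_j\|A_j\|^2\le\varepsilon/\delta$.

Put $B_i=\sum_{j\in G_i}q_jA_j$ and $\xi_j^i=\omega_jA_j^\top H^\dagger B_i$. The vector $B_i$ lies in the range of $H$, so $\sum_jq_j\xi^i_jA_j=HH^\dagger B_i=B_i$. The triangle inequality gives $\|B_i\|\le\delta\sqrt{\varepsilon/\delta}$, and hence $|\xi_j^i|\le\omega_j\|A_j\|\|B_i\|\le\varepsilon$. Finally, $\omega_j^2\le\omega_j$ and the Cauchy–Schwarz inequality give
$$\sum_jq_j(\xi^i_j)^2\le\|B_i\|^2\le\delta\sum_{j\in G_i}q_j\|A_j\|^2 .$$
The sum of the right side over $i$ is at most $\delta\operatorname{tr}(H^\dagger H)\le d\delta$. □

*Step 1: the mechanism.* The seller chooses a capacity vector $k\in\mathcal P$ and an allocation $q\in\mathcal Q$ with $q\le k$, at the artificial cost
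$$C(k,q)=\sum_jc_j(q_j),\qquad c_j(t)=\frac{\big((t-(1-2\varepsilon)k_j)^+\big)^2}{2\varepsilon k_j}.$$
Terms with $k_j=0$ are zero. The function $C$ is continuous and convex on this compact convex set of pairs.

Draw $\rho$ with density $1/\rho$ on $[1/e,1]$, and put $w=v-\rho\overline v$. Choose the pair of least norm that attains
$$\Phi(\rho)=\max_{(k,q)}\big(w\cdot q-C(k,q)\big).$$
Let $\Phi_{-i}(\rho)$ be the same maximum with $v_i$ replaced by $0$. Bidder $i$ pays $v_i\cdot q_i-u_i$, where $u_i=\Phi-\Phi_{-i}$. These are VCG payments, so (IC) holds. Since $v_i\ge0$, we have $u_i\ge0$, so (IR) holds.

*Step 2: the bidders' utilities.* Fix $\rho$ and the chosen pair $(k,q)$, and put $\pi_j=c_j'(q_j)\ge0$. Scaling $q$ down is feasible, so optimality gives
$$\pi\cdot q\le w\cdot q.\tag{5}$$
Let $L=\{j:0<q_j\le(1-\varepsilon)k_j\}$. Every other $j$ in the support of $q$ has $\pi_j\ge1$.

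Apply Lemma 2. For bidder $i$, define $q'$ by $q'_j=q_j$ off $L$ and
$$q_j'=q_j\Big(1+\frac{\xi_j^i-\mathbf 1\{j\in G_i\}}{1+\varepsilon}\Big)\qquad(j\in L).$$
Then $Aq'=Aq$ and $0\le q'\le k$, so $(k,q')$ is feasible. Moreover $q'_j\le2\varepsilon q_j$ on $G_i$.

Because $0<q_j<k_j$ on $L$, small moves from $q$ in both directions $\pm(q'-q)$ are feasible. Hence $(w-\pi)\cdot(q'-q)=0$. Evaluating the objective of $\Phi_{-i}$ at $(k,q')$ therefore gives
$$u_i\le v_i\cdot q_i'+\sum_jD_j,\qquad D_j=c_j(q_j')-c_j(q_j)-\pi_j(q_j'-q_j).$$

For $j\in G_i$, we have $D_j\le\pi_jq_j$, because $c_j$ is non-decreasing and $0\le q_j'\le q_j$. For $j\in L\setminus G_i$, we have $D_j\le q_j(\xi_j^i)^2/(2\varepsilon)$, because $c_j'$ has Lipschitz constant $1/(\varepsilon k_j)$. Off $L$, $D_j=0$.

For bidder $i$'s own awards, $v_jq'_j$ is at most $2\varepsilon q_j$ on $G$, at most $(1+\varepsilon)q_j$ on $L\setminus G$, and at most $\pi_jq_j$ off $L$. Together,
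$$u_i\le\pi_i\cdot q_i+2\varepsilon|q_i|+q\big(\mathcal J_i\cap(L\setminus G)\big)+\frac1{2\varepsilon}\sum_{j\in L}q_j(\xi^i_j)^2 .$$
Summing over $i$ and using (5) and Lemma 2 yields
$$\sum_iu_i\le w\cdot q+2\varepsilon\overline W+\frac{3d\delta}{2\varepsilon}.$$

*Step 3: revenue.* By Step 2, the revenue at $\rho$ is at least $\rho|q|-2\varepsilon\overline W-3d\delta/(2\varepsilon)$. The function $\Phi$ is convex and Lipschitz, with $\Phi'=-|q|$ almost everywhere and $\Phi(1)=0$. The expectation of $\rho|q|$ is therefore $\Phi(1/e)$.

If $q^*$ attains $W(v)$, the pair $(q^*,(1-2\varepsilon)q^*)$ is feasible and has cost zero. Hence $\Phi(1/e)\ge W(v)-\overline W/e-2\varepsilon\overline W$. The regret is at most
$$\frac{\overline W}e+4\varepsilon\overline W+\frac{3d\delta}{2\varepsilon}=\frac{\overline W}e+5\sqrt{d\delta\overline W}.\qquad\square$$

### Proof of Proposition 2

*Part 1.* Let $V$ be the sum in the statement. Draw independent $t_i\in[1/e,1]$ with $\Pr(t_i\ge t)=1/(et)$, so that $\mathbb E\,t_i=2/e$. For $j\in\mathcal J_i$, set $v_j=t_i\overline v_j$ if $q_j^\circ=1$, and $v_j=0$ otherwise. Then $\mathbb E\,W\ge2V/e$. In part 2 of Lemma 1 we have $tf=H$ and an atom of mass $1/e$, so the expected revenue is at most $V/e$.

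*Part 2.* Take $n$ bidders with one award each, values in $[0,1]$ and $\mathcal P=[0,1]^n$. Form $d$ disjoint pairs, and require equal allocations within each pair. Give each unpaired bidder the distribution from part 1.

Independently, give each pair $(x,y)$ the following distribution from Zhang (2022a). It has density $(x+y)^{-3}$ on $x+y\ge1$, linear density $\frac12(x+y)^{-2}$ on the sides $x=1$ and $y=1$, and mass $1/4$ at $(1,1)$. Integration gives $\mathbb E(x+y)=3/2$.

Apply part 2 of Lemma 1 to both members of a pair. The two coefficients of their common allocation sum to zero except at $(1,1)$, so the pair pays at most $1/2$ in expectation. The expected regret is thus at least $d+(n-2d)/e$. □

### Proof of Corollary 2

The upper bound is Theorem 3. Here $\mathcal P$ is the unit cube intersected with one supply constraint. Let $q^*$ attain $\overline W$. Then some vertex $q^\circ$ of $\{q\in\mathcal P:Aq=Aq^*\}$ also attains $\overline W$. It has at most $d+1$ fractional coordinates, and each contributes at most $\delta$ to $\overline v\cdot q^\circ$. Now apply part 1 of Proposition 2. □

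### Proof of Proposition 3

On the compact set $\{x_0\le x\le y,\ y_0\le y\le1\}$ we have $\ell\ge M$, strictly except at $(x_0,y_0)$, where $y>x$. The denominator of $F$ is therefore positive on this set. Near it, $F$ is locally Lipschitz in $(x,y,R)$, and on it $F>0$ except at the starting point. Also $Y''(x_0)>0$, so the solution enters the set.

The solution increases until it first meets the top side or the diagonal. Call $y_0$ *high* if this happens on the top side at some $x<1$, and *low* if it happens on the diagonal at some $y<1$. Any other $y_0$ is critical. Since $(1/e,1)$ is connected, it suffices to show that the high values and the low values form non-empty open sets.

*High values.* The solution crosses the top side transversally, so these values form an open set. For $y_0=1$ the solution rises above $1$ immediately. By continuity, all $y_0$ near $1$ are high.

*Low values form an open set.* Put $h=Y-x$. At a first contact with the diagonal,
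$$F(y,y)=\frac{1+\log y}{y/M(y)-1}\le1 .$$
Suppose equality holds at some $y<1$. Then $y/M=2+\log y<2\le1/b$, so $M=R$ near $y$. Since $y>R$, the denominator has a larger derivative than the numerator, and $y\mapsto F(y,y)$ has a negative derivative. Thus $h=h'=0$ and $h''<0$ at the contact. This makes $h$ negative just before it, which is impossible. The crossing is therefore transversal, and openness follows.

*Low values exist.* Let $y_0\downarrow1/e$ and $h_0=y_0-x_0$. Then $h_0\to0$. The numbers $R$ and $1/e$ are the weighted arithmetic and geometric means of $x_0$ and $y_0$, so $0\le1+\log R=O(h_0^2)$.

While $y\le2R$, we have $M=R$. For small $h_0$, at any such point with $h\ge h_0$,
$$y\Lambda\le y(1+\log\ell)\le y(\ell/R-1)+h=y\ell/R-x .$$
At these points $h'\le y/\ell-1\le eh$. If $y_0$ is not low, it follows that $0<h\le e^eh_0$ on $[x_0,0.6]$.

For $R=1/e$, however, $F(y,y)=(1+\log y)/(ey-1)<1$ on $[0.5,0.6]$. By continuity, $h'$ lies below a fixed negative constant on that interval for all small $h_0$. This contradicts $0<h\le e^eh_0$. □

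### Two Preparatory Facts for Theorem 4 and Proposition 4

First, it suffices to construct mechanisms for one bidder per group. Given a monotone two-bidder rule, apply it to the group maxima and give each group's share to its highest bidder, breaking ties by index. The new rule is monotone and feasible. The integrals in the payment formula of Lemma 1 can only decrease, so revenue does not fall.

Second, both constructions use the same revenue calculation. Let $0<x_0\le y_0<1$ and $R=\ell(x_0,y_0)$. Let $Y$ and $p_0\ge0$ be continuously differentiable on $[x_0,1]$, with $p_0(x_0)=0$ and $Y(x)\ge x$. Suppose $Y$ increases strictly from $y_0$ to $1$, with inverse $X$. Extend both functions by (2), and define $\mathcal S$ and $p$ by (3). For $y>y_0$, the row of $\mathcal S$ at height $y$ runs from $x_L(y)=(R-by)^+/a$ to $X(y)$. Put
$$\alpha(x)=\partial_xp=p_0'-\frac{bY'}{M(Y)},\qquad\kappa(x)=\ell(x,Y)\,\alpha+bp_0Y' .$$
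For $x<x_0$, these equal $a/R$ and $a$, respectively.

**Lemma 3.** *Suppose the allocation is $(ap,bp)$ on $\mathcal S$, that $q_2=0$ off $\mathcal S$, and that $q_1=0$ to the left of $\mathcal S$. With the payments of Lemma 1,*
$$m_1+m_2=\ell-R+\int_{x_L(y)}^x\big(\kappa(s)-a\big)\,ds\qquad\text{on }\mathcal S .$$
*If $\alpha\ge0$, then $p\le p_0(1)$ on $\mathcal S$.*

*Proof.* On $\mathcal S$ the payments are
$$m_1=a\int_{x_L}^xs\,\alpha(s)\,ds,\qquad m_2=bYp_0+b\int_Y^y\frac{bs}{M(s)}\,ds .$$
Thus $\partial_x(m_1+m_2)=ax\alpha+b(Y\alpha+p_0Y')=\kappa$. At the left end of the row, the revenue is $0$ if $by\le R$ and $by-R$ otherwise. In both cases it equals $\ell-R$. If $\alpha\ge0$, then $p$ is non-decreasing in both variables on $\mathcal S$, and it tends to $p_0(1)$ at $(1,1)$. □

### Proof of Theorem 4

The inequality $R>1/e$ is the strict inequality between the weighted arithmetic and geometric means of $x_0<y_0$.

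*Step 1: feasibility.* In the next two paragraphs, all functions are evaluated on the curve $y=Y(x)$, $x\ge x_0$. Differentiating $p_0=x\Lambda/\ell$ and using (1) gives
$$\kappa=a+\frac{by\Lambda}{\ell}-\frac by\Big(\frac{y\ell}M-x\Big)Y'=a .$$
Hence $\alpha=(a-bp_0Y')/\ell$. Since $a\ge b$, we obtain $\alpha\ge0$ once we show $p_0Y'\le1$.

Note that $\Lambda\le1+\log\ell\le\ell$. Where $M=by$, we have $y\ell/M-x\ge\gamma x$, and so $p_0Y'\le y^2/\gamma\le1$. Along the whole curve, $\alpha\le a/R$ gives $p_0'\le(a+bY')/R$, and hence $p_0\le\ell/R-1$. Where $M=R$, this implies $y\ell/M-x\ge yp_0$, and so $p_0Y'\le y\Lambda/\ell\le1$.

Along the line $\ell=R$, the function $\Lambda$ increases in $x$ for $x\le x_0$ and vanishes at $x_0$. Thus $q_1^\star=0$ to the left of $\mathcal S$. At $x=X(y)$, the share $q_1^\star$ jumps up from $ap_0=ax\Lambda/\ell$ to $\Lambda$. So $q_1^\star$ is non-decreasing in $x$, and $q_2^\star$ is non-decreasing in $y$ by construction. Lemma 3 gives $p\le p_0(1)=1$, and $\Lambda\le1$. Equity holds by construction, so the mechanism belongs to $\mathcal M$.

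*Step 2: its regret is at most $R$.* Off $\mathcal S$, wherever $q_1^\star>0$, we have $\partial_xm_1=x\,\partial_xq_1^\star=\partial_xW$. The regret is therefore constant along rows in this region.

Consider a row $y\le y_0$. Its largest regret is the value of $W$ at the point where $q_1^\star$ becomes positive. If $y\le1/e$, this value is $1/e$. Otherwise it is the value of $\ell$ on the curve $\Lambda=0$, which increases with $y$ and equals $R$ at $y_0$.

Consider a row $y>y_0$. To the left of $\mathcal S$, the regret is $\ell\le R$. On $\mathcal S$ it equals $R$, by Lemma 3. At $x=X(y)$, the revenue changes by
$$x(\Lambda-ap_0)-byp_0=x\Lambda-\ell p_0=0 .$$
Hence the regret also equals $R$ on $\mathcal N=\{(x,y)\in[0,1]^2:y>y_0,\ x\ge X(y)\}$.

*Step 3: a worst-case measure.* Define
$$\theta=\frac{ax}{\ell},\qquad\theta_*(y)=\theta(X(y),y),\qquad B(y)=\exp\int_y^1\frac{2\theta_*(s)-1}{s}\,ds,\qquad g(y)=\frac{B\theta_*^2}{ay}.$$
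On $\mathcal S$ we have $\theta<\theta_*$. Let $\mu$ be the finite positive measure on $\mathcal S\cup\mathcal N$ with density
$$f=\frac{aB}{y\ell^2}\big(1+2(\theta_*-\theta)\big)\ \text{ on }\mathcal S,\qquad f=\frac{g(y)}{x^2}\ \text{ on }\mathcal N.$$
In addition, $\mu$ has linear density $a/\ell^2$ on the top side of $\mathcal S$, linear density $g$ on the right side of $\mathcal N$, and a unit atom at $(1,1)$.

Let $H_1(x,y)$ be the mass density to the right of $(x,y)$ in its row, and $H_2(x,y)$ the mass density above it in its column. Both include the mass on the sides. Then
$$H_1=\frac{B(2\theta_*-\theta)}{y\ell},\qquad H_2=\frac{aB}{\ell^2}\qquad\text{on }\mathcal S,$$
$$H_1=\frac gx,\qquad H_2=\frac1{x^2}\Big(Y(x)\,g(Y(x))+\int_y^{Y(x)}g\Big)\qquad\text{on }\mathcal N.$$
Indeed, these functions satisfy $\partial_xH_1=\partial_yH_2=-f$, agree on the curve, and take the prescribed values on the sides.

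*Step 4: no mechanism does better.* Take any mechanism, and set all majority values but one to zero. The bidders with value zero pay at most zero. The remaining two shares satisfy $q_1+q_2\le1$ and $bq_1\ge aq_2\ge0$.

Apply part 2 of Lemma 1 to every row and every column, including the top and right sides. This bounds the $\mu$-integral of the revenue by an integral of $\phi_1q_1+\phi_2q_2$. In the interior, $\phi_1=xf-H_1$ and $\phi_2=yf-H_2$. The coefficients are as follows.

| Location | $(\phi_1,\phi_2)$ | Upper bound on $\phi_1q_1+\phi_2q_2$ |
|---|---|---|
| Interior of $\mathcal S$ | $2B(\theta_*-\theta)\ell^{-2}\,(-b,\ a)$ | $0$ |
| Top side | $\ell^{-2}\,(-b,\ a)$ | $0$ |
| Interior of $\mathcal N$ | $\big(0,\ -x^{-2}\int_y^{Y(x)}s^{-1}(s^2g)'\,ds\big)$ | $0$ |
| Right side | $\big(g,\ yg-1-\int_y^1g\big)$ | $g$ |
| Corner $(1,1)$ | $(1,1)$ | $1$ |

The first two bounds follow from equity, and the last two from $q_1+q_2\le1$. The third holds because $y^2g=yB\theta_*^2/a$ is non-decreasing: its logarithmic derivative is $2(1-\theta_*)X'/X\ge0$.

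The rule $q^\star$ attains all five bounds. It also leaves each bidder with zero utility at the lower end of her row or column of $\mathcal S\cup\mathcal N$, so Lemma 1 holds with equality. Thus $q^\star$ maximizes the $\mu$-integral of the revenue. By Step 2, this maximum is $\int(W-R)\,d\mu$. Every mechanism therefore has worst-case regret at least $R$. □

### Proof of Proposition 4

The lower bound is due to WKR and also follows from part 1 of Proposition 2. For the upper bound, take $x_0=y_0=R=2/5$ and $Y(x)=x$ on $[R,1]$. Let $p_0$ solve
$$xp_0'=(a-bp_0)^++\frac{bx}{M(x)},\qquad p_0(R)=0 .$$
Allocate $(ap,bp)$ on $\mathcal S$. Off $\mathcal S$, set $q_2=0$ and
$$q_1=\begin{cases}(\log(x/R))^+&\text{if }y\le R,\\ p_0(y)+\log(x/y)&\text{if }x\ge y>R,\\0&\text{otherwise.}\end{cases}$$

On $[R,1]$ we have $\alpha=(a-bp_0)^+/x\ge0$ and $\kappa=(a-bp_0)^++bp_0\ge a$. The rule is therefore monotone, and Lemma 3 gives revenue at least $W-R$ on $\mathcal S$. Revenue does not change across the diagonal, and it grows at rate one in $x$ beyond it. To the left of $\mathcal S$ we have $W\le R$, and for $y\le R$ the revenue is $(x-R)^+\ge W-R$. The regret is thus at most $R$.

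It remains to check the supply constraint. By Lemma 3, it suffices to show that $p_0(y)\le1+\log y$. Put $z=\log(y/R)$, $\bar z=\log(5/2)<1$ and $D(z)=p_0-z$. We must show that $D\le1-\bar z$ on $[0,\bar z]$.

We have $D(0)=0$. Wherever $D\ge0$,
$$D'\le(a-bz)^++\min\{be^z,1\}-1 .$$
For $z\ge\gamma$, the right side is at most zero. For $z\le\gamma$, it equals $\psi(z)=\min\{be^z,1\}-b(1+z)\ge0$. Hence $D\le\int_0^{\min\{\gamma,1\}}\psi$.

If $\gamma\ge1$, this integral is at most
$$\int_0^{\bar z}be^z\,dz+(1-\bar z)-\tfrac32b=1-\bar z .$$
If $\gamma<1$, it equals $\gamma-\log(1+\gamma)-\gamma^2/(2+2\gamma)$. This expression has derivative $\gamma^2/(2(1+\gamma)^2)\ge0$, so it is at most $3/4-\log2<0.06<1-\bar z$. □
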